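\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pto}{\rightrightarrows}
\newcommand{\h}{{\bullet}}
\newcommand{\tip}{\mathrel{\triangleright}}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\dL}{\mathsf{L}}
\newcommand{\dR}{\mathsf{R}}
\newcommand{\dB}{\mathsf{B}}

\begin{document}
\title{Parallel Reduction is Reasonable, Disjointly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firing many $\beta$-redexes at once suggests a notion of parallel time for the $\lambda$-calculus. The best known way of counting, L\'evy's, fails: Asperti and Mairson proved that the cost of its steps has no elementary bound. The known positive results concern fixed strategies that never enter abstractions.

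We count steps that contract pairwise \emph{disjoint} redexes, anywhere in the term, and call \emph{span} the least number of them leading to the normal form, over all strategies. We prove that the span is a reasonable cost model for parallel time. It is polynomially related to the space of Turing machines, and thus to PRAM time, even for logarithmic bounds. The core is an evaluator that knows nothing about the best schedule and yet, given a term $t$ of span $n$ with a normal form of depth $d$, prints that normal form in space $O((n+d)^2+\log|t|)$. We also locate the limits of the result. A work-efficient version would put $\f{SC}$ inside $\f{NC}$, and if the depth is not charged, $\beta$-conversion of terms of polynomial span is $\f{coNEXP}$-complete.
\end{abstract}

\section{Introduction}
A cost model for the $\lambda$-calculus is \emph{reasonable} when it agrees, up to a polynomial, with the corresponding measure on standard machines \cite{SvEB}. For sequential time, the number of $\beta$-steps is known to be reasonable for the main strong strategies: call-by-name \cite{ADL}, call-by-value \cite{ACSC}, and call-by-need \cite{BCD}. The calculus, however, is not a sequential formalism. By confluence, its redexes can be fired in any order, or together. It is then natural to ask how much \emph{parallel} time a term needs. The yardstick here is the \emph{parallel computation thesis} \cite{Gold,CKS,vEB}: on a reasonable parallel machine, with as many processors as it can use, time is polynomially related to the space of Turing machines. Parallel random access machines (PRAMs) satisfy it \cite{FW}.

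The obvious candidate is the number of parallel $\beta$-steps to normal form. It meets two obstacles.

\paragraph*{Too Much Parallelism} One has to say which redexes may be fired together. In 1991 Frandsen and Sturtivant proposed a cost model built on parallel $\beta$-steps \cite{FS}. Asperti and Mairson showed that when a step contracts a whole family of redexes in the sense of L\'evy \cite{Levy}, a small number of steps can carry out a non-elementary computation \cite{AM}. The same holds for steps contracting all the redexes of a term \cite{Asp}. In both cases the redexes of one step may be nested in each other.

\paragraph*{Too Many Schedules} Forbidding nesting brings up the second obstacle. Whenever a redex contains another one, a choice has to be made, and a wrong choice can cost an exponential factor. One could fix a strategy, but the measure would then describe the strategy rather than the term. The intrinsic measure is the minimum over all choices, and nothing tells an evaluator which choices attain it.

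\subsection{Contributions of the Paper}
We show that nesting is the only real obstacle. Let a \emph{parallel step} contract any set of pairwise disjoint redexes, also under abstractions. Let the \emph{span} of a term be the least number of parallel steps to its normal form. We prove that the span is reasonable for parallel time (Thm.~\ref{th:inv}). In particular, polynomial span is $\f{PSPACE}$ and polylogarithmic span is polylogarithmic space.

The main ingredient is an evaluator whose space is quadratic in the span of the term and the depth of the result (Thm.~\ref{th:eval}). It follows no strategy and builds no reduct. It searches for proofs in a small system, the \emph{calculus of branches}, where every parallel reduction of length $n$ leaves proofs of height $n$ (Thm.~\ref{th:proj}). The converse simulation is quadratic too (Thm.~\ref{th:sim}).

Two further results show what cannot be improved. Parallel implementations of the evaluator use very many processors, and making the number polynomial in the work of the reduction would imply $\f{SC}\subseteq\f{NC}$ (Cor.~\ref{c:work}). The depth of the result has to be charged, because otherwise comparing results is $\f{coNEXP}$-complete (Thm.~\ref{th:conv}).

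\subsection{Motivations}
The $\lambda$-calculus is often said to be inherently parallel. Our theorem makes the claim exact: it has the parallelism of PRAMs, no more and no less. The measure mentions neither a machine nor a strategy. Any parallel reduction that one cares to exhibit, however speculative, is therefore a valid complexity bound for the problem being solved.

\paragraph*{Bounds for $\beta$-Conversion} Accattoli, Condoluci, and Sacerdoti Coen \cite{ACSC} bound the cost of testing conversion by the number of call-by-value steps, and remark on the lack of algorithmic studies of this problem. We give bounds that hold for every strategy at once, together with a hardness result.

\subsection{Disjoint Steps and Implosive Sharing}
In \cite{ACSC}, sharing is called \emph{implosive} when one step on a shared term stands for many steps on its unfolding. With sharing of subterms, these steps contract the copies of a single redex. The copies are disjoint, since no term is a proper subterm of itself. An implosive step of this kind is then one parallel step, and the span is a lower bound on the step count of every such evaluator. L\'evy's sharing escapes the bound because it shares contexts, whose copies can be nested.

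\subsection{Related Work}
\paragraph*{About Parallel Cost Models} The closest results are by Blelloch and Greiner, who relate the work and depth of parallel call-by-value \cite{BG} and of speculative evaluation \cite{GB} to machine models. Their simulations control the number of processors, which ours does not. They fix the strategy and do not reduce under abstractions. Terui relates parallel cut elimination to circuit depth in multiplicative linear logic, where nothing is duplicated \cite{Terui}. Reasonable space has been obtained for weak evaluation, through an abstract machine \cite{ADLV}. We know of no earlier invariance theorem for parallel time that covers strong reduction, or the minimum over strategies.

\paragraph*{About the Techniques} Branches come from the inductive view of standardization, due to Plotkin \cite{Plotkin} and Kashima \cite{Kashima}. Our weights are a numerical shadow of L\'evy's labels \cite{Levy}, and bounds on the length of standard reductions go back to Xi \cite{Xi}. What is new is the use of the standard reduction as a system of short coordinates, shared by all schedules. The depth-first search and the recursive halving of computations are in the style of Savitch \cite{Savitch}. The example of Sect.~\ref{s:taste} adapts one by Asperti \cite{Asp}.

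\paragraph*{Proofs} All proofs are in the Appendix.

\section{Parallel Steps and Span}\label{s:span}
Terms are given by $t,u,r,s::=x\mid\lambda x.t\mid tu$, modulo $\alpha$-equivalence. We write $t\isub xs$ for substitution and $\to$ for one $\beta$-step. The terms to be evaluated are closed, which costs nothing since free variables can be abstracted. They are given in prefix notation with de Bruijn indices, and $|t|$ is the length of that string.

A \emph{position} is a word over $\dB$ (body), $\dL$ (function), and $\dR$ (argument). The \emph{depth} of a term is the length of its longest position. The \emph{label} of a position is $\lambda$, $@$, or a variable, identified by the rank of its binder along the position. Two different closed terms have a common position with different labels.

\begin{definition}[Parallel steps]
We write $t\pto u$ when $u$ is obtained by contracting a possibly empty set of redexes of $t$, none of which contains another. A reduction $t\pto^n u$ has \emph{span} $n$, and its \emph{work} is the total number of redexes that it contracts. The \emph{span of a term} is the least span of a reduction to its normal form.
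\end{definition}

\begin{lemma}[Basic properties]\label{l:basic}\hfill
\begin{enumerate}
\item \emph{Side by side}: reductions of span at most $n$ on disjoint subterms combine into one reduction of span $n$, and their works add up.
\item \emph{Depth}: a parallel step at most doubles the depth.
\end{enumerate}
\end{lemma}

\section{A Taste of Scheduling}\label{s:taste}
Here we explain why the simple ways of evaluating a term do not match its span.

\paragraph*{Following a Strategy} Let $I:=\lambda z.z$ and $\f{two}:=\lambda f.\lambda y.f(fy)$. Consider $t_k:=(\lambda g.\f{two}(\f{two}(\cdots(\f{two}\,g))))\,I$, with $k\ge1$ copies of $\f{two}$.

\begin{proposition}[Reducing can hurt]\label{p:hurt}
The term $t_k$ has span at most $3k+1$, and it reduces to a term of span $2^k$.
\end{proposition}

The good schedule fires the outermost redex first and then works from the inside out. Normalizing the body first leaves a chain of $2^k$ nested redexes. So the span is not monotone, and a greedy evaluator has no guarantee.

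\paragraph*{Guessing the Schedule} A step may have to choose among exponentially many redexes, so a schedule does not fit in polynomial space. Nor can one guess it piece by piece and forget the pieces. A position in a reduct has a meaning only relative to all the earlier choices, and two subcomputations that speak of the same redex must agree on them.

\paragraph*{Coordinates} Our way out is to name things independently of the schedule. Head reduction is deterministic, so ``the term reached after $j$ head steps'' is such a name. The number $j$ may be exponential in the span, which makes the steps too many to perform. Written in binary, though, $j$ is short.

\section{The Calculus of Branches}\label{s:branches}
Fix a closed term $t$. A \emph{move} is one of $\h$, $\dL$, $\dR$, or $\lambda x$ for a variable $x$. Moves act partially on terms:
\begin{align*}
((\lambda x.r)\,s\,s_1\cdots s_m)/\h&:=r\isub xs\,s_1\cdots s_m,\\
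(\lambda x.r)/\lambda x&:=r,\\
(rs)/\dL:=r,\qquad (rs)/\dR&:=s.
\end{align*}
Thus $\h$ is a weak head step, and the move $\lambda x$ enters an abstraction after renaming its variable to $x$. For a word $w$ of moves, $t/w$ is the result of applying them in order. We only consider words whose \emph{binders} $\lambda x$ are pairwise distinct, and we use $\alpha,\beta,\gamma$ for their factors.

The \emph{position} of $w$ is obtained by erasing the $\h$'s and replacing the binders by $\dB$. The \emph{length} of $w$ is the length of its position. The \emph{runs} of $w$ are its maximal factors $\h^j$, and they are stored as binary numbers $j$.

\begin{definition}[Branches]
A \emph{branch} is a pair $w\tip\ell$, where $\ell$ is $\lambda$, $@$, or a variable bound in $w$, taken up to renaming of the binders. It is \emph{true} if $t/w$ is defined and has $\ell$ at its root.
\end{definition}

The \emph{axioms} of the calculus are the true branches without $\h$. They just describe the positions of $t$. There are two rules:
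\[
\frac{\alpha\,\dL\,\h^j\,\lambda x\,\beta\tip\ell\qquad \ell\neq x}{\alpha\,\h^{j+1}\beta\tip\ell}\ (\f{body})
\]
\[
\frac{\alpha\,\dL\,\h^j\,\lambda x\,\beta\tip x\qquad\alpha\,\dR\,\gamma\tip\ell}{\alpha\,\h^{j+1}\beta\,\gamma\tip\ell}\ (\f{arg})
\]
In both, $t/\alpha$ is an application whose function becomes an abstraction in $j$ steps. The factor $\beta$ explores the body \emph{before} the substitution, and the conclusion replays it afterwards. If $\beta$ ends on the bound variable, the exploration goes on in the argument. The \emph{height} of a derivation is the largest number of rules on a path to an axiom.

\begin{lemma}[Soundness]\label{l:sound}
Every derivable branch is true.
\end{lemma}

\begin{example}
Let $t=(\lambda x.xx)(II)$. Contracting $II$ gives, by $(\f{arg})$, the branches $\dR\,\h\tip\lambda$ and $\dR\,\h\,\lambda z\tip z$. Together with the axioms $\dL\,\lambda x\,\dR\tip x$ and $\dL\,\lambda x\,\dL\tip x$, they give $\h\,\dR\,\h\tip\lambda$ and $\h\,\dL\,\h\,\lambda z\tip z$. One more use of $(\f{arg})$ gives $\h^4\tip\lambda$. This derivation has height $3$, the length of the innermost reduction of $t$, and it describes the $4$ steps of the head reduction.
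\end{example}

\section{Projecting Parallel Reductions}\label{s:proj}
We now turn an arbitrary parallel reduction into derivations. A \emph{weighted term} carries a natural number at each position. Let $u$ be a closed weighted term and $p=d_1\cdots d_m$ one of its positions, with label $\ell$ and with weights $j_0,\dots,j_m$ on its prefixes. The \emph{branch of $u$ at $p$} is
\[
\f{br}(u,p):=\h^{j_0}\,d_1\,\h^{j_1}\cdots d_m\,\h^{j_m}\tip\ell,
\]
where each $\dB$ is written as the corresponding binder.

\paragraph*{Weighted Contraction} Consider a redex $(\lambda x.r)s$ whose application has weight $a$ and whose abstraction has weight $b$. Replace each occurrence of $x$, of weight $c$ say, by a copy of $s$ whose root weight is raised by $c$. Then raise the root weight of the result by $a+b+1$.

\begin{theorem}[Projection]\label{th:proj}
Let $t\pto^n u$. Then $u$ can be given weights smaller than $4^n$ so that, for every position $p$ of $u$, the branch $\f{br}(u,p)$ has a derivation of height at most $n$.
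\end{theorem}

Disjointness is used here. A position lies below at most one of the redexes of a step, so the whole step costs one rule, however many redexes it contracts.

\section{The Evaluator and Its Complexity}\label{s:eval}
A true branch need not be a branch of the normal form, since it may cross applications that later disappear. An application stays when its function reduces to a term headed by a variable, and branches can express that too.

\begin{definition}[Certified branches]
A branch is \emph{$(n,d)$-derivable} if its length is at most $d$, its runs are shorter than $4^n$, and it has a derivation of height at most $n$. A \emph{spine} for $\alpha$ is a branch of the form
\[
\alpha\,\dL\,\h^{j_1}\cdots\dL\,\h^{j_m}\tip y,
\]
with $m\geq1$ and $y$ a variable. A branch $w\tip\ell$ is \emph{$(n,d)$-certified} if it is $(n,d)$-derivable and there is an $(n,d)$-derivable spine for
\begin{itemize}
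\item every $\alpha$ such that $\alpha\dL$ or $\alpha\dR$ is a prefix of $w$, and
\item $w$ itself, when $\ell=@$.
\end{itemize}
\end{definition}

\begin{lemma}[Read-back]\label{l:read}
Let $t$ have normal form $u$.
\begin{enumerate}
\item \emph{Correctness}: if $w\tip\ell$ is $(n,d)$-certified for some $n$ and $d$, then the position of $w$ is a position of $u$ with label $\ell$.
\item \emph{Completeness}: if $t$ has span at most $n$ and $u$ has depth at most $d$, then every position of $u$ is the position of an $(n,d)$-certified branch.
\end{enumerate}
\end{lemma}

\begin{lemma}[Search]\label{l:search}
Whether a branch is $(k,k)$-certified can be decided in space $O(k^2+\log|t|)$.
\end{lemma}

\paragraph*{The Evaluator} To find the label at a position $p$, try $k=1,2,\dots$ until some branch with position $p$ is $(k,k)$-certified, and return its label. To print the normal form, traverse its positions in prefix order, asking for their labels. Different searches may well find derivations that come from different schedules. By soundness this does no harm.

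\begin{theorem}[Evaluation]\label{th:eval}
Let $t$ be a closed term of span $n$ whose normal form has depth $d$. Given only $t$, the evaluator prints the normal form using work space $O((n+d)^2+\log|t|)$.
\end{theorem}

\section{Simulating Turing Machines}\label{s:sim}
\paragraph*{Data and Equations} We use Scott's encoding. In a data type with $m$ constructors, the $i$-th one applied to $t_1,\dots,t_a$ is the term $\lambda z_1\dots\lambda z_m.z_i\,t_1\cdots t_a$. Bit strings and unary numbers are lists. An input word $w$ is padded with blanks to a power of two, and $\enc w$ is the complete binary tree, built with a constructor $\f{node}$, that has the letters of $w$ at its leaves. As for PRAMs, bounds below $|w|$ require this kind of fast access to the input.

We display recursive definitions by nested case analysis as lists of equations, leaving out irrelevant cases.

\begin{lemma}[Equations]\label{l:eq}
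Such a definition is realized by a closed term, for which every closed instance of a left-hand side reduces to the corresponding instance of the right-hand side in $O(1)$ $\beta$-steps.
\end{lemma}

\paragraph*{Machines} Fix a deterministic Turing machine with a read-only input tape. We write its configurations on $w$ as bit strings of a fixed length $s\geq\log|w|$. A configuration consists of the state, the work tape with its head, and the binary address of the input head. Halting configurations are their own successors. The successor of $c$ is found by one descent in $\enc w$ and a bounded number of passes over $c$. By Lemma~\ref{l:eq}, there is then a closed term $\f{step}$ such that $\f{step}\,\enc w\,\enc c$ reduces to the code of the successor in $O(s)$ $\beta$-steps.

\paragraph*{Speculation} To run $2^{k+1}$ transitions, we run the first half and, next to it, lay out a table with the second half for every possible midpoint. Below, $\f{rev}$ reverses a list in linear time.
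\begin{align*}
\f{run}\ w\ 0\ c&=\f{step}\ w\ c\\
\f{run}\ w\ (k{+}1)\ c&=\f{sel}\ (\f{run}\ w\ k\ c)\ (\f{tab}\ (\f{run}\ w\ k)\ c\ \epsilon)\\
\f{tab}\ g\ \epsilon\ a&=g\ (\f{rev}\ a)\\
\f{tab}\ g\ (b{:}r)\ a&=\f{node}(\f{tab}\ g\ r\ (0{:}a),\ \f{tab}\ g\ r\ (1{:}a))\\
\f{sel}\ \epsilon\ x&=x\\
\f{sel}\ (b{:}r)\ \f{node}(x_0,x_1)&=\f{sel}\ r\ x_b
\end{align*}
The table has $2^s$ entries, but a good schedule unfolds only the one that is going to be selected.

\begin{theorem}[Simulation]\label{th:sim}
Let $c'$ be the configuration reached from $c$ in $2^k$ transitions on input $w$. Then $\f{run}\,\enc w\,\enc k\,\enc c$ has a reduction to $\enc{c'}$ of span $O(s(k+1))$ and work $O(s2^k)$.
\end{theorem}

\section{The Invariance Theorem}\label{s:inv}
Let $\f{true}:=\lambda x.\lambda y.x$ and $\f{false}:=\lambda x.\lambda y.y$. A closed term $M$ \emph{decides} a language $A$ if the normal form of $M\enc w$ is $\f{true}$ for $w\in A$ and $\f{false}$ for $w\notin A$. Let $\f{SPAN}(T)$ be the class of languages decided by some $M$ such that $M\enc w$ has span $O(T(|w|))$.

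\begin{theorem}[The span is reasonable]\label{th:inv}\hfill
\begin{enumerate}
\item \emph{Terms to machines}: $\f{SPAN}(T)\subseteq\f{SPACE}(T^2)$ whenever $T(m)\geq\log m$.
\item \emph{Machines to terms}: $\f{SPACE}(S)\subseteq\f{SPAN}(S^2)$ for $S(m)=m^e$ and for $S(m)=(\log m)^e$, where $e\geq1$ is an integer.
\end{enumerate}
Hence polynomial span is $\f{PSPACE}$, and polylogarithmic span is polylogarithmic space.
\end{theorem}

\paragraph*{The Price in Processors} Recall that $\f{SC}$ is the class of languages decided in polynomial time and polylogarithmic space simultaneously. Whether it is contained in $\f{NC}$ is a long-standing open problem. An ideal schedule can be frugal because it knows what to speculate on, and an evaluator cannot be expected to match that.

\begin{corollary}[Work efficiency]\label{c:work}
Suppose that a PRAM algorithm evaluates every closed term $t$ that has a reduction to $\f{true}$ or $\f{false}$ of span $n$ and work $W$, in time $(n+\log|t|)^{O(1)}$ with $(W+|t|)^{O(1)}$ processors. Then $\f{SC}\subseteq\f{NC}$.
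\end{corollary}

\section{Depth Explosion at Work}\label{s:conv}
Running the evaluator on two terms in lockstep tests them for conversion.

\begin{corollary}[Conversion, with depth]\label{c:conv}
If $t$ and $u$ have span at most $n$ and normal forms of depth at most $d$, then $t=_\beta u$ is decidable in space $O((n+d)^2+\log|t|+\log|u|)$.
\end{corollary}

This already allows results of exponential size. For the standard sequential strategies, results are not charged at all: they are returned in shared form and compared without unfolding \cite{ADL,CASC,ACSC}. One may hope for the same here, with a stronger kind of sharing. The following family rules it out.

Write $\langle r,s\rangle$ for $\lambda f.frs$. Given terms $r_y$ indexed by the words $y\in\{0,1\}^m$, let $P_m[r_y]_y$ be the complete binary tree of pairs, of height $m$, having $r_y$ at the leaf with address $y$. Define
\begin{align*}
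E_i&:=\lambda g.\,P_{2^i}[\,g\,\enc y\,]_y,\\
D&:=\lambda e.\lambda g.\,e\,(\lambda a.\,e\,(\lambda b.\,g\ \f{node}(a,b))).
\end{align*}
The term $E_i$ applies its argument to every word of length $2^i$.

\begin{proposition}[Depth explosion]\label{p:expl}
$D\,E_i\pto^5E_{i+1}$.
\end{proposition}

\begin{theorem}[Conversion, without depth]\label{th:conv}
Consider the problem of deciding $t=_\beta u$, given closed terms $t,u$ and a number $n$ in unary, under the promise that both terms have span at most $n$. This problem is $\f{coNEXP}$-complete under polynomial-time reductions.
\end{theorem}

So no representation of normal forms can be both computed and compared in time polynomial in the size and the span of the terms. Polynomial space does not suffice either, unless $\f{PSPACE}=\f{NEXP}$. The reductions in the proof have enormous work, and we leave open the cost of conversion in terms of the work alone.

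\clearpage
\appendices
\onecolumn
\section*{Technical Appendix}

\section{Proofs of Sections \ref{s:span} and \ref{s:taste} (Span and Scheduling)}

\begin{proof}[Proof of Lemma~\ref{l:basic}]\hfill
\begin{enumerate}
\item Pad the shorter reductions with empty steps, and merge the $i$-th steps. Redexes lying in disjoint subterms are disjoint.
\item Let $t\pto u$. A position of $u$ is either a position of $t$, or extends the position $q$ of a contracted redex. In the second case it is $qp$ or $qpp'$, where $q\dL\dB p$ and $q\dR p'$ are positions of $t$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:hurt}]
Contract the root redex, and then use $k$ times the reduction $\f{two}\,I\to\lambda y.I(Iy)\to\lambda y.Iy\to I$. This takes $3k+1$ steps.

For the second claim, $\f{two}\,g\to\lambda y.g^2y$ and $\f{two}\,(\lambda y.g^my)\to^*\lambda y.g^{2m}y$, where $g^my$ is $m$ nested applications of $g$. So $t_k\to^*\lambda y.I^{2^k}y$. Any two redexes of $\lambda y.I^my$ are nested, and contracting one of them gives $\lambda y.I^{m-1}y$. The span of this term is then $m$.
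\end{proof}

\section{Proofs of Section \ref{s:branches} (Branches)}

\begin{lemma}[Moves and substitution]\label{l:moves}\hfill
\begin{enumerate}
\item If $r/\beta$ is defined, and no binder of $\beta$ is $x$ or occurs free in $s$, then $r\isub xs/\beta=(r/\beta)\isub xs$.
\item If $r/\h^j=\lambda x.r'$, then $(rs)/\h^{j+1}=r'\isub xs$.
\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item By induction on the number of moves in $\beta$. For $\dL$, $\dR$, and $\lambda y$, use the definition of substitution. For $\h$, the term has the form $(\lambda y.r_0)r_1\cdots r_m$. Substitution preserves this form and commutes with the contraction of the head redex, by the usual substitution lemma.
\item For $i<j$ the term $r/\h^i$ has a weak head redex, which is also the weak head redex of $(r/\h^i)s$. Hence $(rs)/\h^j=(\lambda x.r')s$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sound}]
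By induction on the derivation. Axioms are true by definition. In both rules, the truth of the first premise gives $t/\alpha=rs$ and $r/\h^j=\lambda x.r'$, with $r'/\beta$ defined. Since $t$ is closed, the free variables of $s$ are binders of $\alpha$. So no binder of $\beta$ is $x$ or is free in $s$. By Lemma~\ref{l:moves},
\[
t/\alpha\,\h^{j+1}\beta=r'\isub xs/\beta=(r'/\beta)\isub xs.
\]
\begin{itemize}
\item \emph{Rule $(\f{body})$}. The root of $r'/\beta$ is $\ell\neq x$, and the substitution does not change it.
\item \emph{Rule $(\f{arg})$}. Here $r'/\beta=x$, so $t/\alpha\,\h^{j+1}\beta=s=t/\alpha\dR$. Applying $\gamma$ to both sides, the conclusion follows from the second premise.\qedhere
\end{itemize}
\end{proof}

\section{Proofs of Section \ref{s:proj} (Projection)}

\begin{proof}[Proof of Thm.~\ref{th:proj}]
By induction on $n$. For $n=0$, give weight $0$ to every position of $t$. All its branches are then axioms.

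Let $t\pto^nu\pto u'$, with $u$ weighted as in the statement. Weight $u'$ by performing the last step with weighted contractions. As the redexes are disjoint, each weight of $u'$ is at most $1$ plus the sum of four weights of $u$. It is thus at most $1+4(4^n-1)<4^{n+1}$.

Let $p$ be a position of $u'$. If no contracted redex is at a prefix of $p$, including $p$ itself, then $\f{br}(u',p)=\f{br}(u,p)$ and we are done. Otherwise, by disjointness, there is exactly one such redex $(\lambda x.r)s$, at a position $q$. The other contracted redexes neither contain it nor lie in it. Let $a$ and $b$ be the weights of its application and its abstraction. Let $\alpha$ be the word of $\f{br}(u,q)$, which ends with $\h^a$. There are two cases.
\begin{itemize}
\item \emph{Body}: $p=qp'$, where $p'$ is a position of $r$ that is not an occurrence of $x$. Then
\[
\f{br}(u,q\dL\dB p')=\alpha\,\dL\,\h^b\,\lambda x\,\beta\tip\ell,
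\]
where $\ell\neq x$ and $\beta$ lists the weights and moves of $r$ along $p'$, starting with the root weight of $r$. The contraction raises that root weight by $a+b+1$ and changes nothing else along $p'$. So $\f{br}(u',p)=\alpha\,\h^{b+1}\beta\tip\ell$, which follows by $(\f{body})$.
\item \emph{Argument}: $p=qp'p''$, where $p'$ is an occurrence of $x$ in $r$ and $p''$ is a position of $s$. Choosing distinct binders, we have
\[
\f{br}(u,q\dL\dB p')=\alpha\,\dL\,\h^b\,\lambda x\,\beta\tip x\qquad\text{and}\qquad\f{br}(u,q\dR p'')=\alpha\,\dR\,\gamma\tip\ell.
\]
Here $\beta$ ends with the weight of the occurrence, and $\gamma$ starts with the root weight of $s$. The contraction adds these two weights, and also adds $a+b+1$ at $q$. So $\f{br}(u',p)=\alpha\,\h^{b+1}\beta\gamma\tip\ell$, which follows by $(\f{arg})$.
\end{itemize}
In both cases the premises have derivations of height at most $n$.
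\end{proof}

\section{Proofs of Section \ref{s:eval} (Evaluator)}

\begin{proof}[Proof of Lemma~\ref{l:read}]\hfill
\begin{enumerate}
\item All the branches involved are true, by Lemma~\ref{l:sound}.

First, suppose that $\alpha$ has a true spine, ending on $y$, and that $t/\alpha$ has a normal form. Then $t/\alpha=rs$, and following the spine shows that $r\to^*y\,r_1\cdots r_m$ for some $m\geq0$. The reducts of $y\,r_1\cdots r_m\,s$ are obtained by reducing $r_1,\dots,r_m,s$ separately. By confluence, $r$ and $s$ have normal forms, and the normal form of $t/\alpha$ is their application.

Now we show, by induction on the prefixes $\alpha$ of $w$, that the normal form of $t/\alpha$ is the subterm of $u$ at the position of $\alpha$. This holds for the empty prefix. A move $\h$ changes neither the normal form nor the position. A move $\lambda x$ is correct because the normal form of an abstraction is the abstraction of the normal form of its body. The moves $\dL$ and $\dR$ are correct by the previous paragraph.

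Finally, $t/w$ has root $\ell$. If $\ell$ is $\lambda$ or a variable, its normal form has the same root. If $\ell=@$, the same holds because $w$ has a spine.

\item We have $t\pto^nu$, padding with empty steps if needed. Weight $u$ by Thm.~\ref{th:proj}. All its branches are $(n,d)$-derivable. Consider $\f{br}(u,p)$. Each $\alpha$ needing a spine is the word of $\f{br}(u,q)$, for a prefix $q$ of $p$ at which $u$ has an application. Since $u$ is normal, there is a variable at $q\dL^m$ for some $m\geq1$. Then $\f{br}(u,q\dL^m)$ is a spine for $\alpha$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:search}]
We first decide $(k,k)$-derivability. Reject if the bounds on the length or the runs fail. Otherwise search for a derivation, from the conclusion upwards.

The premises of a rule are determined by its conclusion and by a \emph{cut}. A cut consists of the name of the rule, the two ends of the factor $\h^{j+1}$, and, for $(\f{arg})$, the point where $\gamma$ starts. Cuts yielding a premise with an unbound label are discarded. The length of a premise exceeds that of the conclusion by at most $2$, and each run of a premise is part of a run of the conclusion. Therefore every branch met within height $k$ has length at most $3k$ and runs shorter than $4^k$. With variables named by the ranks of their binders, such a branch takes $O(k^2)$ bits. A cut names at most three points, each by a run and an offset in it, so it takes $O(k)$ bits.

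The search is depth-first. A branch is accepted if it is an axiom, or if the height bound is not exhausted and all the premises of some cut are accepted. The stack has at most $k$ frames. Each frame holds only a cut and the number of the premise being examined. The current branch is recomputed when needed, in a single work area, from the initial branch and the stack. All this takes $O(k^2)$ bits. To recognize an axiom we follow its position in $t$, which needs a constant number of counters of $O(\log|t|)$ bits.

To decide certification, test the branch itself. Then, for each $\alpha$ that needs a spine, enumerate the spines of length at most $k$ with runs shorter than $4^k$, and test them one by one. This takes $O(k^2)$ further bits.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:eval}]
Let $p$ be a position of the normal form. By Lemma~\ref{l:read}.2, the search for its label stops at some $k\leq\max(n,d,1)$. By Lemma~\ref{l:read}.1, the label returned is right. For each $k$, enumerating the candidate branches takes $O(k^2)$ bits, and testing one takes $O(k^2+\log|t|)$ bits by Lemma~\ref{l:search}. The traversal stores only the current position, of length at most $d$. The label tells whether that position has children. After a variable, the next position is obtained by changing the last $\dL$ into $\dR$ and dropping what follows; if there is no $\dL$, the traversal is over.
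\end{proof}

\section{Proofs of Section \ref{s:sim} (Simulation)}

\begin{proof}[Proof of Lemma~\ref{l:eq}]
A case analysis on a Scott-encoded term is written by applying that term to one alternative per constructor, each abstracted over the fields of its constructor. It selects and instantiates the right alternative in a bounded number of steps, whatever the fields are. Let $G:=\lambda f.\lambda x_1\dots\lambda x_m.e$, where $e$ is the nested case analysis. Take $\Theta G$, where $\Theta$ is Turing's fixed point combinator. Since $\Theta G\to^2G(\Theta G)$, the recursive calls are replaced by $\Theta G$ itself, and the right-hand side is reached exactly.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:sim}]
By induction on $k$, we build reductions of span at most $N_k$ and work at most $W_k$. For $k=0$ we use $\f{step}$, and both are $O(s)$.

For $k+1$, let $m$ be the configuration reached from $c$ in $2^k$ transitions. We proceed in four phases.
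\begin{enumerate}
\item Apply the equation for $\f{run}$.
\item Apply the second equation for $\f{tab}$ exactly $s$ times, the $i$-th time continuing inside the component indexed by the $i$-th bit of $m$. The accumulator is then the reverse of $m$. Apply the first equation for $\f{tab}$ and evaluate $\f{rev}$. The entry of the table at address $m$ is now $\f{run}\,\enc w\,\enc k\,\enc m$.
\item This entry and the first argument $\f{run}\,\enc w\,\enc k\,\enc c$ of $\f{sel}$ are disjoint subterms. By the induction hypothesis and Lemma~\ref{l:basic}.1, they reduce side by side to $\enc{c'}$ and $\enc m$, with span $N_k$ and work at most $2W_k$.
\item Apply the equations for $\f{sel}$, $s+1$ times. They follow the address $m$, along which the table has been unfolded, erase the other components, and return $\enc{c'}$.
\end{enumerate}
Phases 1, 2, and 4 take $O(s)$ single steps by Lemma~\ref{l:eq}. So we can take $N_{k+1}=N_k+O(s)$ and $W_{k+1}=2W_k+O(s)$.
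\end{proof}

\section{Proofs of Section \ref{s:inv} (Invariance)}

\begin{proof}[Proof of Thm.~\ref{th:inv}]\hfill
\begin{enumerate}
\item The term $M\enc w$ has size $O(|w|)$, and any symbol of it can be computed from $w$ in logarithmic space. Its normal form has depth $2$. By Thm.~\ref{th:eval}, it is found in space $O(T(|w|)^2+\log|w|)$.
\item Take a machine deciding the language in space $O(S)$. Its configurations have length $s=O(S)$, and it halts within $2^s$ transitions. Using Lemma~\ref{l:eq}, the term $M$ first measures the height $\ell$ of $\enc w$. It then builds a suitable $s$ in unary, as a constant multiple of $2^{e\ell}$ or of $(\ell+1)^e$, and the initial configuration. This takes $O(S)$ steps. Next it calls $\f{run}$ with $k=s$, which has span $O(s^2)$ by Thm.~\ref{th:sim}. Last, it reads the final state in $O(s)$ steps.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Cor.~\ref{c:work}]
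Let $A\in\f{SC}$. Repeat the construction of Thm.~\ref{th:inv}.2, with $s$ polylogarithmic in $|w|$ and with $k=O(\log|w|)$, which suffices because the machine runs in polynomial time. By Thm.~\ref{th:sim}, $M\enc w$ has a reduction to its boolean value with polylogarithmic span and polynomial work. This term can be built from $w$ in $\f{NC}$. The assumed algorithm then decides $A$ in polylogarithmic time with polynomially many processors.
\end{proof}

\section{Proofs of Section \ref{s:conv} (Conversion)}

\begin{proof}[Proof of Cor.~\ref{c:conv}]
Traverse the positions as in Thm.~\ref{th:eval}, computing each label in both normal forms, and stop at the first difference.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{p:expl}]
Let $m:=2^i$, and let $y,y'$ range over $\{0,1\}^m$. Then
\begin{align*}
D\,E_i&\pto\lambda g.\,E_i\,(\lambda a.\,E_i\,(\lambda b.\,g\ \f{node}(a,b)))\\
&\pto\lambda g.\,E_i\,(\lambda a.\,P_m[\,(\lambda b.\,g\ \f{node}(a,b))\,\enc{y'}\,]_{y'})\\
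&\pto\lambda g.\,E_i\,(\lambda a.\,P_m[\,g\ \f{node}(a,\enc{y'})\,]_{y'})\\
&\pto\lambda g.\,P_m[\,(\lambda a.\,P_m[\,g\ \f{node}(a,\enc{y'})\,]_{y'})\,\enc y\,]_y\\
&\pto\lambda g.\,P_m[\,P_m[\,g\ \f{node}(\enc y,\enc{y'})\,]_{y'}\,]_y.
\end{align*}
The third and fifth steps contract one redex at each leaf of a tree, and these redexes are disjoint. The last term is $E_{i+1}$, since $\f{node}(\enc y,\enc{y'})=\enc{yy'}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:conv}]
\emph{Membership.} By Lemma~\ref{l:basic}.2, both normal forms have depth at most $d:=2^n\max(|t|,|u|)$. By Lemma~\ref{l:read}, they differ if and only if there are $(n,d)$-certified branches, one for $t$ and one for $u$, with the same position and different labels. A witness consists of these two branches, their spines, and all the derivations. That is $O(d)$ derivations, each with fewer than $2^{n+1}$ nodes. Every branch in them has length at most $d+2n$ and runs of $2n$ bits. The witness can thus be guessed and checked in exponential time.

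\emph{Hardness.} Let $A\in\f{NEXP}$. There are a polynomial $k$ and a deterministic machine $V$, working in space polynomial in $|x|$, with the following property. We have $x\in A$ if and only if $V$, started with $x$ on its work tape, accepts some input $y$ of length $2^{k(|x|)}$. Indeed, $y$ can encode the table of an accepting computation on $x$, which $V$ checks cell by cell.

The configurations of $V$ have polynomial length $s$, and $V$ halts within $2^s$ transitions. By Thm.~\ref{th:sim}, we can build in polynomial time a closed term $V_x$ such that, for every such $y$, the term $V_x\enc y$ has polynomial span and its normal form is the boolean answer of $V$. With $k=k(|x|)$ copies of $D$, let
\[
t_x:=D(D(\cdots(D\,E_0)))\;V_x\qquad\text{and}\qquad u_x:=D(D(\cdots(D\,E_0)))\;(\lambda y.\f{false}).
\]
By Prop.~\ref{p:expl}, $t_x\pto^{5k}E_kV_x\pto P_{2^k}[\,V_x\enc y\,]_y$. The leaves are disjoint, so by Lemma~\ref{l:basic}.1 they normalize side by side in polynomial span. Likewise, $u_x$ reaches $P_{2^k}[\,\f{false}\,]_y$ in $5k+2$ steps. A polynomial bound $n$ on both spans can be computed from $|x|$. The two normal forms are equal exactly when $V$ rejects every $y$, that is, when $x\notin A$.
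\end{proof}

\end{document}
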